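\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cap}{}
\renewcommand{\Cap}{\mathcal{C}}
\newcommand{\DPC}{\mathcal{R}^{\rm DPC}}

\title{Capacity Region of Balanced Multi-Antenna Gaussian Broadcast Channels with Common and Private Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-antenna transmitter sends a common message to $m$ single-antenna users and a private message to each of them. The capacity region of this Gaussian channel is known for two users and is open in general for three or more. We determine the entire region, for any number of users and at every power, when the channel is \emph{balanced}. This means that the users lie along linearly independent directions whose zero-forcing beams can be oriented to meet pairwise at angles of at least $90^\circ$. Superposition with dirty-paper coding is then optimal. For three users with linearly independent channels the condition is exact: the scheme is optimal for all path gains and powers if and only if the channel is balanced. We also determine the entire region of every sufficiently nearly orthogonal channel, balanced or not.
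\end{abstract}

\section{Introduction}

We study the Gaussian broadcast channel in which a transmitter with $t$ antennas serves $m$ single-antenna users. All users want one common message, and each wants a private message of its own. The natural scheme, due to Jindal and Goldsmith~\cite{JG}, superimposes a Gaussian codeword for the common message on dirty-paper coding (DPC) of the private messages. We call its rate region the \emph{DPC region}, and ask when it is the capacity region.

Several special cases are settled. With one transmit antenna the channel is degraded~\cite{Bergmans}. Without a common message, DPC is optimal for any number of users~\cite{WSS}. For two users, optimality was first proved on part of the boundary, including the points where the private rates have equal weights~\cite{WSScommon,Wthesis}. Ekrem and Ulukus~\cite{EU}, and independently Liu, Liu, Poor and Shamai~\cite{LLPS}, found the two-user capacity region when the private messages must be confidential. Ekrem and Ulukus also explained why that problem could be solved while the one without secrecy remained open: its boundary corresponds to the equal-weight points. Geng and Nair~\cite{GN} later settled all weights for two users with any numbers of antennas, and Goldfeld and Permuter~\cite{GP} treated a mixture of private and confidential messages.

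Much less is known for three or more users. Capacity regions have been found for a product of two degraded channels with three users~\cite{GD}, and for compound and multilevel channels with two messages under degradedness assumptions~\cite{WLSSV,CL}. Nair and El Gamal~\cite{NEG} showed that plain superposition can be suboptimal with three receivers, so some hypothesis is needed. To our knowledge, the region with a common message and $m\geq3$ private messages has not been determined on any open set of multi-antenna channels.

Here we prove that the DPC region is the capacity region of every balanced channel. This class is defined by a sign condition alone, and puts no restriction on the power, the path gains or the number of users. It contains an open set of channels whenever $t\geq m$. It also contains every channel whose users, however many, lie along two directions. For three users with linearly independent channels, we show that balance is necessary as well as sufficient for optimality at all gains and powers. Finally, we remove the sign condition when the channel vectors are nearly orthogonal, as they are for a large antenna array.

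The difficulty lies in unequal weights. At equal weights, the converse of~\cite{EU} uses one enhanced receiver that dominates both users. At unequal weights, enhancement produces a chain of receivers, and the common message constrains users that the weakest member of the chain does not dominate. The proof in~\cite{GN} avoids this by single-letterizing a pair of receivers, and no analogue for three receivers is known.

Our converse does not single-letterize. We parametrize all Gaussian receivers so that the deviation of a code from a Gaussian reference has a monotone gradient. We then connect each user to the zero receiver through a sequence of virtual receivers, and compare these paths with the enhanced chain. The enhancement step is a variant of the one in~\cite{WSS}. The monotonicity is related to the matrix single-crossing property of~\cite{BPPS} and the Fisher information arguments of~\cite{EUmulti}. The segments along which we integrate correspond to the Gaussian rotation of~\cite{GN}, which was used in continuous form in~\cite{XC,LNY}. The virtual receivers come from the sweeping (balayage) operation for $M$-matrices; see~\cite{DMS}.

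\section{Channel Model and Main Results}

The outputs are
\begin{align}
Y_k=h_k^\top X+N_k,\qquad k=1,\ldots,m,
\end{align}
where $X\in\mathbb R^t$, the vectors $h_k\neq0$ are fixed and known, and each $N_k$ is standard Gaussian and independent across time. A code maps independent uniform messages $(W_0,\ldots,W_m)$ to $X^n$, subject to $\frac1n\sum_i\EE\|X_i\|^2\leq P$. User $k$ must recover $(W_0,W_k)$ with vanishing average error probability. The capacity region $\Cap(P)$ is the closure of the achievable tuples $(R_0,\ldots,R_m)$. Logarithms are natural.

For positive semi-definite matrices $L_0,\ldots,L_m$, put $K_0=0$, $K_k=L_1+\cdots+L_k$ and $S=K_m+L_0$. Define
\begin{align}
R_{0k}=\frac12\log\frac{1+h_k^\top Sh_k}{1+h_k^\top K_mh_k},\qquad
R_k^{\rm D}=\frac12\log\frac{1+h_k^\top K_kh_k}{1+h_k^\top K_{k-1}h_k}.\label{rates}
\end{align}
The region $\DPC(P)$ is the convex hull of all nonnegative tuples satisfying
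\begin{align}
R_0\leq\min_kR_{0k},\qquad R_k\leq R_k^{\rm D},\quad k=1,\ldots,m,
\end{align}
for some ordering of the users and some $L_0,\ldots,L_m$ with $\tr S\leq P$. It is compact.

We call the channel \emph{balanced} if every $h_k$ is a multiple of a member of a linearly independent family whose inverse Gram matrix has no positive off-diagonal entry. The inverse Gram matrix lists the inner products of the zero-forcing beams, which gives the description in the abstract.

\begin{Theo}\label{main}
If the channel is balanced, then $\Cap(P)=\DPC(P)$ for every $P>0$.
\end{Theo}

The following channels are balanced:
\begin{itemize}
\item any number of users placed along two arbitrary directions;
\item users with one shared path, $h_k=\beta_ka_0+a_k$, where $a_0,\ldots,a_m$ are nonzero and orthogonal;
\item users with $h_j^\top h_k=d_jd_ke^{-|p_j-p_k|}$ for distinct positions $p_k\in\mathbb R$;
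\item the open set of channels whose inverse Gram matrix has strictly negative off-diagonal entries.
\end{itemize}

\subsection{Three Users}

When the $h_k$ are linearly independent, let $H$ be the matrix with rows $h_k^\top$, and let $Q=(HH^\top)^{-1}$. Replacing $h_k$ by $-h_k$ changes neither region. Hence three such users are balanced exactly when $Q_{12}Q_{13}Q_{23}\leq0$. For independent isotropic Gaussian vectors, this event has probability tending to $1/2$ as $t\to\infty$.

\begin{Theo}\label{three}
Let $h_1,h_2,h_3$ be linearly independent. The channel $(d_1h_1,d_2h_2,d_3h_3)$ satisfies $\Cap(P)=\DPC(P)$ for all $d_1,d_2,d_3,P>0$ if and only if $Q_{12}Q_{13}Q_{23}\leq0$.
\end{Theo}

\subsection{Nearly Orthogonal Users}

For $m\geq2$ linearly independent users, define
\begin{align}
\eta=\max_k\sum_{j\neq k}|Q_{jk}|,\quad q=\min_kQ_{kk},\quad
\kappa=(2m-1)\frac{\eta}{q}\Big(1+P\max_k\|h_k\|^2\Big).
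\end{align}

\begin{Theo}\label{weak}
If $\kappa\leq1$, then $\Cap(P)=\DPC(P)$. If $\kappa>1$, the two regions contain the same tuples with $R_0>\frac12\log\kappa$.
\end{Theo}

If the entries of $H$ are independent $\mathcal N(0,1/t)$ variables, with $m$ and $P$ fixed, then $\kappa\to0$ in probability as $t\to\infty$. Theorem~\ref{weak} then gives the exact capacity region with probability tending to one.

\subsection{Canonical Channel}

For linearly independent users we may regard $HX$ as the input. The least power that produces $HX=x$ is $x^\top Qx$. Renaming the input gives the equivalent \emph{canonical channel}
\begin{align}
Y_k=e_k^\top X+N_k,\qquad X\in\mathbb R^m,\qquad \frac1n\sum_i\EE[X_i^\top QX_i]\leq P,
\end{align}
where the $e_k$ are the coordinate vectors. Its DPC region is given by (\ref{rates}) with $h_k=e_k$ and $\tr(QS)\leq P$. We first prove Theorem~\ref{main} for this channel, and then allow repeated directions.

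\section{Proof of Theorem~\ref{main} for the Canonical Channel}

\subsection{Achievability}

The common message is sent with a Gaussian codebook of covariance $L_0$. Every user decodes it first, treating the rest as noise. The private messages are dirty-paper coded in the order $m,m-1,\ldots,1$, with covariances $L_m,\ldots,L_1$. This achieves (\ref{rates})~\cite{JG,WSS}, and time-sharing gives $\DPC(P)$.

\subsection{Converse}\label{converse}

Only Lemma~\ref{extremal} below uses the signs of $Q$. Everything else holds for any $Q\succ0$.

Write $E_k=e_ke_k^\top$, and let $M(j,k)$ denote an entry of a matrix $M$. For $J,K\succeq0$, define
\begin{align}
J\circ K=(I+JK)^{-1}J.
\end{align}
This is the gradient of $\log|I+JK|$ with respect to $K$. In particular, $E_k\circ K=E_k/(1+K(k,k))$.

\begin{Lem}\label{algebra}
For positive semi-definite $J,K,L,\Lambda$, the following hold.
\begin{enumerate}
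\item The map $J\mapsto J\circ K$ is concave. It is a bijection from the positive semi-definite cone onto $\mathcal B(K)=\{B\succeq0:K^{1/2}BK^{1/2}\prec I\}$, and both it and its inverse preserve $\preceq$.
\item $(J\circ K)\circ L=J\circ(K+L)$ and $|I+J(K+L)|=|I+JK|\,|I+(J\circ K)L|$.
\item If $\Lambda L=0$, then $(J+\Lambda)\circ L=J\circ L+\Lambda$ and $|I+(J+\Lambda)L|=|I+JL|$.
\end{enumerate}
\end{Lem}
The proof is in Appendix~\ref{appalgebra}. The set $\mathcal B(K)$ is convex, and it contains every positive semi-definite matrix below one of its members.

Let $C_0=\max\min_k\frac12\log(1+S(k,k))$, where the maximum is over $S\succeq0$ with $\tr(QS)\leq P$. Every achievable $R_0$ is at most $C_0$. Fix $0<R_0^*<C_0$ and weights $0<\mu_1\leq\cdots\leq\mu_m$. Consider the problem
\begin{align}
\max\ \sum_k\mu_kR_k^{\rm D}\quad\text{subject to}\quad \min_kR_{0k}\geq R_0^*,\quad \tr(QS)\leq P.\label{program}
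\end{align}

\begin{Lem}\label{kkt}
Let $L_0,\ldots,L_m$ solve (\ref{program}). Then $\tr(QS)=P$. After the weights are multiplied by a positive constant, there are numbers $\alpha_k\geq0$, not all zero, and matrices $\Lambda_0,\ldots,\Lambda_m\succeq0$ with $\Lambda_kL_k=0$, such that
\begin{align}
\Lambda_0&=Q-\sum_k\alpha_kE_k\circ S,\label{k1}\\
\mu_mE_m\circ K_m+\Lambda_m&=\Lambda_0+\sum_k\alpha_kE_k\circ K_m,\label{k2}\\
\mu_kE_k\circ K_k+\Lambda_k&=\mu_{k+1}E_{k+1}\circ K_k+\Lambda_{k+1},\qquad k<m,\label{k3}\\
R_{0k}&\geq R_0^*,\quad\text{with equality if }\alpha_k>0.\label{k4}
\end{align}
\end{Lem}
The proof is in Appendix~\ref{appkkt}. We call any collection with these properties a \emph{stationary point}. Fix one, denote its private rates by $R_k^*$, and put
\begin{align}
\sigma_k^2=1+K_m(k,k),\quad B_k=\frac{E_k}{\sigma_k^2},\quad v_k=\sqrt{L_0(k,k)},\quad s=\sqrt{e^{2R_0^*}-1}.
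\end{align}
Condition (\ref{k4}) becomes
\begin{align}
v_k\geq s\sigma_k>0,\quad\text{with }v_k=s\sigma_k\text{ if }\alpha_k>0.\label{equalize}
\end{align}
Let $A=\Lambda_0+\sum_k\alpha_kB_k$ be the matrix in (\ref{k2}). By (\ref{k1}), $A$ is $Q$ plus a nonnegative diagonal matrix, so $A\succ0$. Gaussian elimination in the order $1,\ldots,m$ gives
\begin{align}
A=\sum_k\Gamma_k,\qquad\Gamma_k=\gamma_k\ell_k\ell_k^\top,\qquad\ell_k=e_k-c_k,\label{chol}
\end{align}
where $\gamma_k>0$ and $c_k$ is supported on the coordinates greater than $k$.

We now enhance the users. The construction in~\cite{WSS} would add the whole multiplier $\Lambda_k$ to user $k$. We hold back the part $\sum_{j<k}\Gamma_j$, which will be needed for the common message.

\begin{Lem}\label{enhance}
Put $\mu_{m+1}=\mu_m$. There are matrices $J_1\succeq\cdots\succeq J_m\succeq J_{m+1}=0$ such that, for $1\leq k\leq m$:
\begin{enumerate}
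\item $J_k\succeq E_k$;
\item $\frac12\log|I+J_kK_k|-\frac12\log|I+J_kK_{k-1}|=R_k^*$;
\item $\mu_kJ_k\circ K_k-\mu_{k+1}J_{k+1}\circ K_k=\Gamma_k$;
\item $K_k\ell_k=K_m\ell_k$.
\end{enumerate}
\end{Lem}
The proof is in Appendix~\ref{appenhance}. Put $C_k=J_k\circ K_m$ for $1\leq k\leq m+1$. Then
\begin{align}
C_k\succeq B_j\quad\text{for all }j\geq k.\label{dominate}
\end{align}

We next describe how an input deviates from a Gaussian reference. For $J\succeq0$, let $Y_J^n$ be the output of the memoryless channel $J^{1/2}X+N$, where $N$ is standard Gaussian. Let $(X^n,U)$ be finitely supported or jointly Gaussian, and set
\begin{align}
M(J|U)=\frac1n\sum_i\EE\Cov(X_i|Y_J^n,U).
\end{align}
Given a reference $K\succeq0$, define two functions of $B=J\circ K\in\mathcal B(K)$:
\begin{align}
\phi(B)&=\frac1nI(X^n;Y_J^n|U)-\frac12\log|I+JK|,\\
\Delta(B)&=(I+KJ)M(J|U)(I+JK)-K-KJK.\label{Delta}
\end{align}

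\begin{Lem}\label{monotone}
We have $\phi(0)=0$. For $B,B'\in\mathcal B(K)$,
\begin{align}
\phi(B)-\phi(B')=\frac12\int_0^1\tr\big[(B-B')\,\Delta(\theta B+\bar\theta B')\big]d\theta,\qquad\bar\theta=1-\theta.\label{segment}
\end{align}
Moreover, $B'\preceq B$ implies $\Delta(B)\preceq\Delta(B')$.
\end{Lem}
The proof is in Appendix~\ref{appmonotone}. Identity (\ref{segment}) does not require $B$ and $B'$ to be ordered.

Now let $(X^n,U_0,\ldots,U_m)$ be finitely supported or jointly Gaussian. Assume that $X^n$ is a function of $U_0$ and that $U_k$ is a function of $U_{k-1}$. For a code, we will take $U_k=(W_0,W_{k+1},\ldots,W_m)$. Define
\begin{align}
r_k=\frac1nI(U_{k-1};Y_k^n|U_k),\qquad r_{0k}=\frac1nI(U_m;Y_k^n).
\end{align}
Let $\phi_k,\Delta_k$ be the functions above for the pair $(U,K)=(U_k,K_k)$. From here on, $\phi$ and $\Delta$ without a subscript mean $\phi_m$ and $\Delta_m$.

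\begin{Lem}\label{private}
We have $\sum_k\mu_k(r_k-R_k^*)\leq\Psi$, where
\begin{align}
\Psi=\frac12\sum_{k=1}^m\int_0^1\tr\big[\Gamma_k\,\Delta(\theta C_k+\bar\theta C_{k+1})\big]d\theta.
\end{align}
\end{Lem}

\noindent\emph{Proof.} Since $J_k\succeq E_k$, the output $Y_k$ is a degraded version of $Y_{J_k}$. The second statement of Lemma~\ref{enhance} therefore gives
\[
r_k-R_k^*\leq\phi_k(J_k\circ K_k)-\phi_{k-1}(J_k\circ K_{k-1}).
\]
Also $\phi_0\equiv0$ and $J_{m+1}=0$. With $F_k=J_k\circ K_k$ and $F_k'=J_{k+1}\circ K_k$, summation gives
\[
\sum_k\mu_k(r_k-R_k^*)\leq\sum_k\big[\mu_k\phi_k(F_k)-\mu_{k+1}\phi_k(F_k')\big].
\]
By (\ref{segment}), twice the $k$th term on the right equals
\[
\int_0^1\Big\{\mu_k\tr\big[(F_k-F_k')\Delta_k(\theta F_k+\bar\theta F_k')\big]-(\mu_{k+1}-\mu_k)\tr\big[F_k'\Delta_k(\bar\theta F_k')\big]\Big\}d\theta.
\]
We have $\Delta_k(\bar\theta F_k')\succeq\Delta_k(\theta F_k+\bar\theta F_k')$ and $\mu_kF_k-\mu_{k+1}F_k'=\Gamma_k$. The integrand is thus at most $\tr[\Gamma_k\Delta_k(\theta F_k+\bar\theta F_k')]$.

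It remains to pass from $\Delta_k$ to $\Delta_m$. Choose $J$ with $J\circ K_k=\theta F_k+\bar\theta F_k'$. Since $K_k\ell_k=K_m\ell_k$ and $M(J|U_k)\preceq M(J|U_m)$, definition (\ref{Delta}) gives
\[
\ell_k^\top\Delta_k(J\circ K_k)\,\ell_k\leq\ell_k^\top\Delta_m(J\circ K_m)\,\ell_k.
\]
By the concavity in Lemma~\ref{algebra},
\[
J\circ K_m=(\theta F_k+\bar\theta F_k')\circ(K_m-K_k)\succeq\theta C_k+\bar\theta C_{k+1}.
\]
The monotonicity of $\Delta_m$ completes the proof. \hfill$\square$

\medskip
The quantity $\Psi$ involves only the enhanced chain, whereas the common message involves the actual users. The following extremal inequality connects them.

\begin{Lem}\label{extremal}
If $Q$ has no positive off-diagonal entry, then
\begin{align}
\Psi\leq\sum_k\alpha_k\phi(B_k)+\frac12\tr\big[\Lambda_0\Delta(0)\big].\label{key}
\end{align}
\end{Lem}

\noindent\emph{Proof.} We proceed in four steps.

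\emph{Step 1: signs.} The matrices $\Lambda_0$ and $A$ have the same off-diagonal entries as $Q$. Since $L_0(j,k)\leq v_jv_k$,
\[
0\leq v^\top\Lambda_0v\leq\tr(\Lambda_0L_0)=0.
\]
Hence $\Lambda_0v=0$. With $\mathcal I=\{i:\alpha_i>0\}$, this gives
\begin{align}
Av=\sum_{i\in\mathcal I}w_ie_i,\qquad w_i=\frac{\alpha_iv_i}{\sigma_i^2}>0.\label{Av}
\end{align}
Gaussian elimination preserves nonpositive off-diagonal entries of a positive definite matrix. Thus each $c_k$ in (\ref{chol}) is entrywise nonnegative.

\emph{Step 2: sweeping.} For $i\in\mathcal I$, start from $b_{i1}=e_i$ and define
\[
z_{ik}=e_k^\top b_{ik},\qquad b_{i,k+1}=b_{ik}-z_{ik}\ell_k.
\]
Each step removes the $k$th coordinate and adds $z_{ik}c_k$. By induction, $b_{ik}$ is nonnegative and supported on the coordinates at least $k$. In particular, $b_{i,m+1}=0$ and $e_i=\sum_kz_{ik}\ell_k$.

Put $y_k=\ell_k^\top v$. Comparing the coefficients of $\ell_k$ in (\ref{Av}) and in $Av=\sum_k\gamma_ky_k\ell_k$ yields
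\begin{align}
\gamma_ky_k=\sum_{i\in\mathcal I}w_iz_{ik}.\label{mass}
\end{align}
Consequently $y_k\geq0$, and $y_k>0$ whenever some $z_{ik}>0$. It follows that $b_{ik}^\top v$ is nonincreasing in $k$, and so is at most $v_i$.

\emph{Step 3: virtual receivers.} Define
\[
P_{ik}=\frac{v_i}{\sigma_i^2}\,\frac{b_{ik}b_{ik}^\top}{b_{ik}^\top v},
\]
with $P_{ik}=0$ when $b_{ik}=0$. Then $P_{i1}=B_i$ and $P_{i,m+1}=0$.

For a nonzero vector $b\geq0$, the Cauchy--Schwarz inequality gives $bb^\top/(b^\top v)\preceq\sum_j(b_j/v_j)E_j$. By (\ref{equalize}), $v_i/\sigma_i^2=s^2/v_i$ and $s^2E_j\preceq v_j^2B_j$. Therefore
\begin{align}
P_{ik}\preceq\sum_{j\geq k}\frac{(e_j^\top b_{ik})v_j}{v_i}B_j\preceq C_k.\label{below}
\end{align}
The last step uses (\ref{dominate}) and the fact that the coefficients sum to $b_{ik}^\top v/v_i\leq1$. In particular, $P_{ik}\in\mathcal B(K_m)$.

Let $\pi_{ik}=w_iz_{ik}/(\gamma_ky_k)$ if $y_k>0$, and $\pi_{ik}=1/|\mathcal I|$ otherwise. By (\ref{mass}), $\sum_{i\in\mathcal I}\pi_{ik}=1$. We claim that
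\begin{align}
\Omega_{ik}:=\pi_{ik}\Gamma_k-\alpha_i(P_{ik}-P_{i,k+1})\succeq0.\label{Omega}
\end{align}
If $z_{ik}=0$, then $P_{ik}=P_{i,k+1}$ and the claim is clear. Otherwise $b_{ik}=z_{ik}\ell_k+b_{i,k+1}$ with $z_{ik}y_k>0$, and Cauchy--Schwarz gives
\[
\frac{b_{ik}b_{ik}^\top}{b_{ik}^\top v}\preceq\frac{z_{ik}\ell_k\ell_k^\top}{y_k}+\frac{b_{i,k+1}b_{i,k+1}^\top}{b_{i,k+1}^\top v}.
\]
The last term is omitted if $b_{i,k+1}=0$. Multiplying by $w_i$ proves (\ref{Omega}). The sum over $k$ telescopes, so
\[
\sum_{i,k}\Omega_{ik}=A-\sum_i\alpha_iB_i=\Lambda_0.
\]

\emph{Step 4: comparison of paths.} Put $D_{ik}(\theta)=\Delta(\theta P_{ik}+\bar\theta P_{i,k+1})$. Then
\begin{align*}
2\Psi&\leq\sum_{i,k}\int_0^1\pi_{ik}\tr\big[\Gamma_kD_{ik}(\theta)\big]d\theta\\
&=2\sum_{i,k}\alpha_i\big[\phi(P_{ik})-\phi(P_{i,k+1})\big]+\sum_{i,k}\int_0^1\tr\big[\Omega_{ik}D_{ik}(\theta)\big]d\theta\\
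&\leq2\sum_i\alpha_i\phi(B_i)+\tr\big[\Lambda_0\Delta(0)\big].
\end{align*}
The first line follows from (\ref{below}) and monotonicity. The second follows from (\ref{segment}) and the definition of $\Omega_{ik}$. The third uses $\Omega_{ik}\succeq0$ and $D_{ik}(\theta)\preceq\Delta(0)$. \hfill$\square$

\medskip
We can now finish the converse. Let $S'=\frac1n\sum_i\EE[X_iX_i^\top]$ and $K'=M(0|U_m)$, so that $K'\preceq S'$. Define
\[
\delta_k=\frac12\tr\big[(E_k\circ S)(S'-S)\big]-\frac12\log\frac{1+S'(k,k)}{1+S(k,k)}.
\]
Then $\delta_k\geq0$, with equality only if $S'(k,k)=S(k,k)$. The maximum entropy theorem gives
\begin{align}
r_{0k}&\leq\frac12\log\frac{1+S'(k,k)}{\sigma_k^2}-\phi(B_k)\nonumber\\
&=R_{0k}+\frac12\tr\big[(E_k\circ S)(S'-S)\big]-\delta_k-\phi(B_k).\label{common}
\end{align}
Since $\Delta(0)=K'-K_m$ and $\Lambda_0(S-K_m)=0$, we also have
\begin{align}
\tr\big[\Lambda_0\Delta(0)\big]=\tr\big[\Lambda_0(S'-S)\big]-\tr\big[\Lambda_0(S'-K')\big].\label{zero}
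\end{align}
Multiply (\ref{common}) by $\alpha_k$, sum over $k$, and add the bounds of Lemma~\ref{private} and (\ref{key}). The terms $\phi(B_k)$ cancel. Using (\ref{k1}), (\ref{k4}) and (\ref{zero}), we obtain
\begin{multline}
\sum_k\mu_k(r_k-R_k^*)+\sum_k\alpha_k(r_{0k}-R_0^*)\\
\leq\frac12\big[\tr(QS')-P\big]-\frac12\tr\big[\Lambda_0(S'-K')\big]-\sum_k\alpha_k\delta_k.\label{master}
\end{multline}
The right side is nonpositive for every input that meets the power constraint.

Take an achievable tuple with $R_0>0$, and any $R_0^*\in(0,R_0)$. Fano's inequality gives $R_0\leq r_{0k}+o(1)$ and $R_k\leq r_k+o(1)$. Hence (\ref{master}) implies $\sum_k\mu_kR_k\leq\sum_k\mu_kR_k^*$. After relabeling the users, this applies to every vector of positive weights.

The slice of $\DPC(P)$ at common rate $R_0^*$ is compact, convex and closed under decreasing rates, so these inequalities determine it. Thus $(R_0^*,R_1,\ldots,R_m)\in\DPC(P)$, and we let $R_0^*\uparrow R_0$. By time-sharing, an achievable tuple with $R_0=0$ is a limit of achievable tuples with $R_0>0$. This proves $\Cap(P)\subseteq\DPC(P)$.

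\section{Proof of Theorem~\ref{main} for the General Case}

Let $h_k=d_ka_{j(k)}$, where the $a_j$ are linearly independent and their inverse Gram matrix $Q_a$ has no positive off-diagonal entry. We may assume $d_k>0$. Add $m$ transmit antennas, and define
\[
h_k^\epsilon=d_k\big(a_{j(k)},\,\epsilon e_k\big)\in\mathbb R^{t+m}.
\]
These vectors are linearly independent. The inverse Gram matrix of the vectors $h_k^\epsilon/d_k$ is the matrix of the quadratic form
\[
x\mapsto\min_\xi\Big\{\xi^\top Q_a\xi+\epsilon^{-2}\sum_k\big(x_k-\xi_{j(k)}\big)^2\Big\}.
\]
The form inside the braces is positive definite and has no positive off-diagonal coefficient. Eliminating $\xi$ preserves this property, and so does rescaling by the $d_k$. The previous section therefore applies to the new channel.

Every code for the original channel works for the new one with the added antennas silent. Hence
\[
\Cap(P)\subseteq\Cap_\epsilon(P)=\DPC_\epsilon(P).
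\]
Each point of $\DPC_\epsilon(P)$ is a mixture of at most $m+2$ Gaussian schemes, whose covariances have trace at most $P$. Along a subsequence $\epsilon\to0$, these schemes and their mixture weights converge. Restricting the limits to the first $t$ antennas shows that $\Cap(P)\subseteq\DPC(P)$.

\section{Unbalanced Channels}

\subsection{Proof of Theorem~\ref{weak}}

We work in the canonical channel. By Section~\ref{converse}, it suffices to prove (\ref{key}) at every stationary point with $e^{2R_0^*}\geq\kappa$.

We first bound the multipliers. Let $\sigma=\max_k\sigma_k$. Since $e^{2R_0^*}\sigma_k^2\leq1+S(k,k)\leq1+P\|h_k\|^2$, the hypothesis gives
\begin{align}
(2m-1)\eta\sigma^2\leq q.\label{small}
\end{align}
The $k$th diagonal entry of $\Lambda_0L_0=0$ gives
\begin{align}
\Lambda_0(k,k)\,v_k\leq\sum_{j\neq k}|Q_{jk}|\,v_j.\label{row}
\end{align}
For the index $k$ that maximizes $v_k/\sigma_k$, this implies $\Lambda_0(k,k)\leq\eta\sigma<Q_{kk}$. Then $\alpha_k>0$ by (\ref{k1}), and (\ref{equalize}) forces $v_j=s\sigma_j$ for every $j$.

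Now (\ref{row}) gives $\sigma_k^2\Lambda_0(k,k)\leq\eta\sigma^2$ for all $k$. Gershgorin's theorem, applied to the matrix with entries $\sigma_j\sigma_k\Lambda_0(j,k)$, yields $\Lambda_0\preceq2\eta\sigma^2\sum_jB_j$. On the other hand,
\[
\alpha_k=(1+S(k,k))\big(Q_{kk}-\Lambda_0(k,k)\big)\geq q-\eta\sigma^2\geq2(m-1)\eta\sigma^2,
\]
where the last step is (\ref{small}). Therefore
\begin{align}
\Lambda_0\preceq\frac{\alpha_k}{m-1}\sum_jB_j\quad\text{for every }k.\label{Lsmall}
\end{align}

For $M\succeq0$, let $M^{[k]}$ be the matrix of the quadratic form obtained by minimizing $x^\top Mx$ over $x_1,\ldots,x_k$. Thus $M^{[0]}=M$, $M^{[m]}=0$ and $\Gamma_k=A^{[k-1]}-A^{[k]}$. Define
\[
\Omega_k=\Lambda_0^{[k-1]}-\Lambda_0^{[k]},\qquad
V_k=\Big(\Lambda_0+\sum_{j\leq k}\alpha_jB_j\Big)^{[k]}-\Lambda_0^{[k]}.
\]
These matrices are positive semi-definite, $V_0=V_m=0$, and $\sum_k\Omega_k=\Lambda_0$. Since $A^{[k]}=V_k+\Lambda_0^{[k]}+\sum_{j>k}\alpha_jB_j$,
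\begin{align}
\Gamma_k-\Omega_k=\alpha_kB_k-V_k+V_{k-1}.\label{tele}
\end{align}

As virtual receivers we use the averages $T_k=(B_k+\cdots+B_m)/(m-k+1)$, with $T_{m+1}=0$. By (\ref{dominate}), $T_k\preceq C_k$. Choosing $x_1=\cdots=x_k=0$ in the first minimization that defines $V_k$, and using (\ref{Lsmall}), gives $V_k\preceq\alpha_kT_{k+1}$.

Put $D_k(\theta)=\Delta(\theta B_k+\bar\theta T_{k+1})$. Then
\begin{align}
2\alpha_k\phi(B_k)&=\int_0^1\alpha_k\Big\{\tr\big[(B_k-T_{k+1})D_k(\theta)\big]+\tr\big[T_{k+1}\Delta(\bar\theta T_{k+1})\big]\Big\}d\theta\nonumber\\
&\geq\int_0^1\Big\{\tr\big[(\alpha_kB_k-V_k)D_k(\theta)\big]+\tr\big[V_k\Delta(\bar\theta T_{k+1})\big]\Big\}d\theta.\label{stage}
\end{align}
The inequality uses $\alpha_kT_{k+1}-V_k\succeq0$ and $\Delta(\bar\theta T_{k+1})\succeq D_k(\theta)$.

We move the last term to the next path by changing the parameter. Write $T_k=\tau B_k+(1-\tau)T_{k+1}$, where $\tau=1/(m-k+1)$. Let $\psi(\theta)=\min\{\theta/\tau,\bar\theta/(1-\tau)\}$, with $\psi(\theta)=\theta$ if $\tau=1$. This map preserves Lebesgue measure on $[0,1]$, and $\psi(\theta)T_k\preceq\theta B_k+\bar\theta T_{k+1}$. Hence
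\[
\int_0^1\tr\big[V_{k-1}\Delta(\bar\theta T_k)\big]d\theta
=\int_0^1\tr\big[V_{k-1}\Delta(\psi(\theta)T_k)\big]d\theta
\geq\int_0^1\tr\big[V_{k-1}D_k(\theta)\big]d\theta.
\]
Summing (\ref{stage}) over $k$ and using (\ref{tele}), we get
\[
2\sum_k\alpha_k\phi(B_k)\geq\sum_k\int_0^1\tr\big[(\Gamma_k-\Omega_k)D_k(\theta)\big]d\theta\geq2\Psi-\tr\big[\Lambda_0\Delta(0)\big].
\]
The last step uses $\Delta(\theta C_k+\bar\theta C_{k+1})\preceq D_k(\theta)\preceq\Delta(0)$. This is (\ref{key}).

\subsection{Proof of Theorem~\ref{three}}

Sufficiency follows from Theorem~\ref{main}. Suppose that $Q_{12}Q_{13}Q_{23}>0$. We will make user 1 so strong that serving it costs almost no power. The DPC scheme will nevertheless be limited by the interference at that user.

\emph{Geometry.} Change signs so that all off-diagonal entries of $Q$ are positive. Label the users so that $Q_{23}/\sqrt{Q_{22}Q_{33}}$ is the largest normalized off-diagonal entry. Then $Q_{23}-Q_{12}Q_{13}/Q_{11}>0$, which means $h_2^\top h_3<0$. The projection of $h_1$ on the span of $h_2,h_3$ is $-(Q_{12}h_2+Q_{13}h_3)/Q_{11}$.

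After negating $h_2$, we have $h_2^\top h_3>0$, and the projection is $\beta_2h_2-\beta_3h_3$ with $\beta_2,\beta_3>0$. Its squared norm is $\beta_2h_1^\top h_2-\beta_3h_1^\top h_3>0$. We may thus assume $h_1^\top h_2>0$, by exchanging users 2 and 3 and negating $h_1$ if necessary.

Put $\rho_0=h_2^\top h_3/\|h_2\|^2$. Then $\rho_0<\beta_2/\beta_3$. Shrinking $h_3$ preserves this inequality and eventually gives $\rho_0<\beta_3/\beta_2$ as well. Fix such a gain for user 3, and choose $\rho$ with
\begin{align}
\rho_0<\rho<\min\Big\{\frac{\beta_2}{\beta_3},\ \frac{\beta_3}{\beta_2},\ \frac{\|h_3\|^2}{h_2^\top h_3}\Big\}.\label{rho}
\end{align}
In particular, $\rho<1$.

\emph{A stationary point for users 2 and 3.} Let $Q'$ be their inverse Gram matrix, with coordinates indexed by 2 and 3. By (\ref{rho}), both entries of $Q'(1,\rho)^\top$ are positive. There are therefore $a_2,a_3>0$ such that $\Lambda_0=Q'-\diag(a)$ annihilates $(1,\rho)^\top$. This matrix is positive semi-definite of rank one.

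Put $A=Q'+\diag(a)$, and let $u$ be a positive multiple of $A^{-1}e_2$. Then $0<u_3/u_2<\rho_0$, so we can scale $u$ to satisfy $1+u_3^2=\rho^2(1+u_2^2)$. Set
\[
v_k=\sqrt{1+u_k^2},\qquad\alpha_k=2a_kv_k^2,\qquad\mu_2=\frac{v_2^2}{A^{-1}(2,2)}.
\]
Give covariance $vv^\top$ to the common message, $uu^\top$ to user 2, and zero to user 3. Give user 3 a sufficiently small positive weight $\mu_3$, so that it is encoded last. Conditions (\ref{k1})--(\ref{k4}) then hold with
\[
\Lambda_2=A-\mu_2E_2/v_2^2,\qquad\Lambda_3=\Lambda_2+\mu_2E_2-\mu_3E_3.
\]
Here $R_0^*=\frac12\log2$, the matrix $S=uu^\top+vv^\top$ has rank two, and we take $P=\tr(Q'S)$. The two-user channel is balanced, so (\ref{master}) holds for it.

\emph{A strong first user.} Let $d_1\to\infty$. Use the scheme above with slightly less power. In addition, send $W_0$ to user 1 along the component of $h_1$ orthogonal to $h_2$ and $h_3$. Dirty-paper code this signal against everything else that user 1 receives~\cite{Costa,ESZ}. It is invisible to the other users and needs vanishing power. Thus rates tending to $(R_0,R_2)=(R_0^*,R_2^*)$ are achievable.

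Suppose that $\Cap(P)=\DPC(P)$ for every $d_1$. Put $\mu_0=\alpha_2+\alpha_3$. For each $d_1$, choose a Gaussian scheme that maximizes $\mu_0R_0+\mu_2R_2$. Delete the private signals of users 1 and 3, which cannot hurt, and pass to a convergent subsequence. The limit has power at most $P$, and its rates satisfy
\[
\mu_0R_0'+\mu_2R_2'\geq\mu_0R_0^*+\mu_2R_2^*.
\]
At user 1, the power of the common signal is at least $e^{2R_0'}-1$ times the power of the private signal.

Let $L_0'$ and $K'$ be the canonical covariances of these two signals at users 2 and 3. Apply (\ref{master}) to this Gaussian input with $n=1$. Every inequality must be an equality, which has four consequences:
\begin{itemize}
\item $R_{02}'=R_{03}'=R_0'$;
\item $\tr(Q'S')=P$, so the input lies in the span of $h_2,h_3$;
\item $\Lambda_0L_0'=0$;
\item $S'$ has the same diagonal as $S$, and hence $S'=S$, because the off-diagonal entry of $Q'$ is nonzero.
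\end{itemize}

If $R_0'=0$, then $K'=S$. Replacing $K'$ by $Se_2e_2^\top S/S(2,2)$ preserves $R_2'$ and strictly reduces the power. This contradicts (\ref{master}).

If $R_0'>0$, put $\omega_k=\sqrt{1+K'(k,k)}$. The first and third consequences give $\omega_3=\rho\omega_2$ and $L_0'=(e^{2R_0'}-1)\omega\omega^\top$. The condition at user 1 then implies
\begin{align}
\beta_2\omega_2-\beta_3\omega_3\geq\beta_2\sqrt{\omega_2^2-1}-\beta_3\sqrt{\omega_3^2-1},\label{sir}
\end{align}
because the left side is positive by (\ref{rho}).

Let $g(x)=x-\sqrt{x^2-1}$. The function $xg(x)$ is decreasing on $[1,\infty)$, so $g(\omega_3)\geq g(\omega_2)/\rho$. By (\ref{rho}), $\beta_3g(\omega_3)>\beta_2g(\omega_2)$. This contradicts (\ref{sir}), and completes the proof.

\section{Conclusions}

We determined the capacity region with common and private messages for every balanced channel, with any number of users and at any power. We did the same for nearly orthogonal channels. For three linearly independent users, balance characterizes the geometries in which superposition with DPC is optimal at all gains and powers. The results concern single-antenna users and a total power constraint. They leave open the capacity region of strongly correlated unbalanced channels, where Theorem~\ref{three} shows that a different scheme can be needed.

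\appendix

\section{Proof of Lemma~\ref{algebra}}\label{appalgebra}

Completing the square gives
\[
x^\top(J\circ K)x=\min_w\big\{(x-K^{1/2}w)^\top J(x-K^{1/2}w)+\|w\|^2\big\}.
\]
The map is therefore increasing and concave in $J$. Its values lie in $\mathcal B(K)$, since
\[
K^{1/2}(J\circ K)K^{1/2}=I-(I+K^{1/2}JK^{1/2})^{-1}.
\]
For $B\in\mathcal B(K)$, the unique solution of $J\circ K=B$ is $J=(I-BK)^{-1}B$. It satisfies
\[
x^\top Jx=\max_w\big\{(x+K^{1/2}w)^\top B(x+K^{1/2}w)-\|w\|^2\big\},
\]
so it is positive semi-definite and increasing in $B$.

The second statement follows from $I+J(K+L)=(I+JK)(I+(J\circ K)L)$. The third follows from $I+(J+\Lambda)L=I+JL$ and $(I+JL)\Lambda=\Lambda$.

\section{Proof of Lemma~\ref{kkt}}\label{appkkt}

The feasible set of (\ref{program}) is nonempty and compact. We apply the Fritz John conditions over the convex set $L_0,\ldots,L_m\succeq0$; see~\cite[Ch.~5]{BNO}. They provide multipliers $\nu,\alpha_k,\lambda\geq0$, not all zero, that satisfy complementary slackness. Moreover, the gradient of
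\[
\nu\sum_k\mu_kR_k^{\rm D}+\sum_k\alpha_kR_{0k}-\frac\lambda2\tr(QS)
\]
with respect to $L_k$ is $-\Lambda_k/2$, where $\Lambda_k\succeq0$ and $\Lambda_kL_k=0$.

The gradients for $L_0$ and $L_m$ give (\ref{k1}) and (\ref{k2}), with $\lambda Q$ and $\nu\mu_k$ in place of $Q$ and $\mu_k$. Subtracting the gradient for $L_{k+1}$ from that for $L_k$ gives (\ref{k3}). Complementary slackness gives (\ref{k4}).

If $\lambda=0$, then (\ref{k1}) forces $\alpha=0$ and $\Lambda_0=0$, and (\ref{k2}) forces $\nu=0$. This is impossible. We may thus take $\lambda=1$, and then $\tr(QS)=P$. Also $\alpha\neq0$, since otherwise $\Lambda_0=Q\succ0$ and $L_0=0$.

If $\nu=0$, then $\Lambda_1=\cdots=\Lambda_m\succeq Q\succ0$. Hence $K_m=0$ and $\Lambda_0S=0$. For any $S'\succeq0$ with $\tr(QS')\leq P$, concavity gives
\[
\sum_k\alpha_k\Big[\frac12\log(1+S'(k,k))-R_0^*\Big]\leq\frac12\tr\big[(Q-\Lambda_0)(S'-S)\big]\leq0.
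\]
This contradicts $R_0^*<C_0$. Therefore $\nu>0$, and we absorb it into the weights.

\section{Proof of Lemma~\ref{enhance}}\label{appenhance}

Let $A_k=\mu_kE_k\circ K_k+\Lambda_k$, so that $A_m=A$. By (\ref{k3}), $A_k-A_{k+1}$ is a multiple of $E_{k+1}$. Hence $\Lambda_k-A$ is supported on the coordinates at least $k$. By (\ref{chol}), so is
\[
\tilde\Lambda_k=\Lambda_k-\sum_{j<k}\Gamma_j.
\]
Given $x$, change its first $k-1$ coordinates to obtain $x'$ with $\ell_j^\top x'=0$ for all $j<k$. Then $x^\top\tilde\Lambda_kx=x'^\top\Lambda_kx'\geq0$. Thus $\Lambda_k$ is the sum of the positive semi-definite matrices $\tilde\Lambda_k,\Gamma_1,\ldots,\Gamma_{k-1}$. Since $\tr(\Lambda_kL_k)=0$, each of them annihilates $L_k$. This proves the fourth statement, and also gives $\tilde\Lambda_kL_k=0$.

We define $J_k$ by
\begin{align}
J_k\circ K_{k-1}=E_k\circ K_{k-1}+\tilde\Lambda_k/\mu_k,\label{defJ}
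\end{align}
and check by induction that this is possible. It is possible for $k=1$, because $K_0=0$. If $J_k$ exists, Lemma~\ref{algebra} gives the first two statements for $k$, together with
\begin{align}
\mu_kJ_k\circ K_k=\mu_kE_k\circ K_k+\tilde\Lambda_k=A_k-\sum_{j<k}\Gamma_j.\label{Jk}
\end{align}
For $k<m$, equation (\ref{k3}) shows that the right side of (\ref{defJ}) for $k+1$ equals
\[
\frac1{\mu_{k+1}}\Big(A_k-\sum_{j\leq k}\Gamma_j\Big).
\]
This matrix is positive semi-definite. It is at most $J_k\circ K_k$, because $\mu_{k+1}\geq\mu_k$. Hence $J_{k+1}$ exists, $J_{k+1}\preceq J_k$, and the third statement holds. For $k=m$, the third statement is (\ref{Jk}) itself.

\section{Proof of Lemma~\ref{monotone}}\label{appmonotone}

We use the matrix I-MMSE identity~\cite{PV,RPD}. It states that, for an input with finite fourth moments, the gradient of the mutual information with respect to the matrix $J\succeq0$ is half the MMSE matrix. Applying it to the whole block, conditionally on $U$, gives
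\[
d\phi=\frac12\tr\Big[\big(M(J|U)-(I+KJ)^{-1}K\big)\,dJ\Big].
\]
Differentiating $J=(I-BK)^{-1}B$ gives $dJ=(I+JK)\,dB\,(I+KJ)$. Therefore $d\phi=\frac12\tr[\Delta(B)\,dB]$, and integration proves (\ref{segment}).

Now let $B'\preceq B$. The corresponding matrices satisfy $J=J'+D$ with $D\succeq0$. Observing $Y_J^n$ is equivalent to observing $(Y_{J'}^n,Y_D^n)$, with independent noises $N'$ and $N''$. Put
\[
\Xi_i'=X_i-KJ'^{1/2}N_i',\qquad\Xi_i=\Xi_i'-KD^{1/2}N_i''.
\]
The vector $\Xi_i$ differs from $(I+KJ)X_i$ by a function of the two observations. Likewise, $\Xi_i'$ differs from $(I+KJ')X_i$ by a function of $Y_{J'}^n$. Discarding an observation cannot reduce the error covariance, so
\begin{align*}
(I+KJ)M(J|U)(I+JK)&=\frac1n\sum_i\EE\Cov(\Xi_i|Y_{J'}^n,Y_D^n,U)\\
&\preceq\frac1n\sum_i\EE\Cov(\Xi_i|Y_{J'}^n,U)\\
&=(I+KJ')M(J'|U)(I+J'K)+KDK.
\end{align*}
The last equality holds because $N''$ is independent of $(X^n,U,N'^n)$. Subtracting $K+KJK$ from both sides gives $\Delta(B)\preceq\Delta(B')$.

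\end{document}
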